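# A short proof of Koike's high-dimensional mixed-normal limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koike proved that a vector of multiple Skorohod integrals can be approximated by a conditionally Gaussian vector over random polytopes with $m$ facets, under conditions that depend on $m$ through powers of $\log m$. We give a short proof of the full theorem, with the same hypotheses and the same powers of $\log m$. The main device is an explicit test function, all of whose mixed derivatives are bounded at once by a binomial series. The only results used without proof are the duality, product and chain rules of Malliavin calculus.

## 1. The theorem

For an array $T$, let $\|T\|$ be the maximum and $\|T\|_1$ the sum of the absolute values of its entries. For arrays of the same shape, $T\circ T'$ is the entrywise product and $T\cdot T'$ is the sum of its entries. Inequalities between vectors, and addition of a scalar to a vector, are coordinatewise.

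Let $D$ be the Malliavin derivative for an isonormal Gaussian process over a separable Hilbert space $H$, defined on $(\Omega,\mathcal F,P)$. Let $\delta^q$ be the adjoint of $D^q$, and let $\mathbb D_{q,\infty}=\bigcap_p\mathbb D_{q,p}$.

Fix $\bar q\ge1$. The letter $c$ denotes constants that depend only on $\bar q$. We are given:

- a random vector $M\in\mathbb R^d$ with $M^j=\delta^{q_j}(u^j)$, where $1\le q_j\le\bar q$ and $u^j\in\operatorname{Dom}\delta^{q_j}$ is symmetric;
- a random vector $W\in\mathbb R^d$, a random symmetric positive semidefinite $d\times d$ matrix $C$, and a random $m\times d$ matrix $X$, where $m\ge3$;
- a deterministic $m\times d$ matrix $\Upsilon$ with $U:=\max_r\sum_i|\Upsilon^{ri}|\ge1$.

All entries of $M,C,W,X$ belong to $\mathbb D_{\bar q,\infty}$. Let $\zeta$ be standard Gaussian in $\mathbb R^d$ and independent of $\mathcal F$. Put
$$
Z=M+W,\qquad Z'=C^{1/2}\zeta+W,\qquad \Xi=\Upsilon\circ X,\qquad L=\log m>1,
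$$
and define the matrix $\Delta$ by $\Delta^{ij}=\langle D^{q_j}M^i,u^j\rangle-C^{ij}$.

A *monomial of order $q\ge1$* is an expression
$$
\nu=D^{a_1}F_1\otimes\cdots\otimes D^{a_p}F_p,\qquad F_i\in\{M,C,W,X\},\quad a_i\ge1,\quad a_1+\dots+a_p=q.
$$
It stands for the $H^{\otimes q}$-valued array obtained by choosing one entry of each $F_i$. Monomials will be paired, entry by entry, only with symmetric tensors, so we disregard the order of their factors. To each $\nu$ we attach three quantities:

- $k=k(\nu)$, the number of factors of type $M$ or $W$ plus twice the number of type $C$;
- $l=l(\nu)$, the number of factors of type $X$;
- $R_\nu=\max_{j:\,q_j=q}\|\langle\nu,u^j\rangle\|$, where an empty maximum is $0$.

Let $\mathcal N$ be the finite set of all monomials of order at most $\bar q$ other than $DM,D^2M,\dots,D^{\bar q}M$. Define
$$
A=U^2L^2\,E\big[\|X\|^2\|\Delta\|\big],
$$
$$
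B_\nu=U^{k+l+1}L^{\frac32(k+l)+\frac12}\,E\Big[\big(1+\|X\|^{k+1}\big)\big(1+\|Z\|^l+\|Z'\|^l\big)R_\nu\Big],
$$
$$
\pi(b)=P\Big(\min_r\,(\Xi C\Xi^\top)^{rr}<b\Big).
$$

**Theorem.** *For all $b>0$ and $0<\eta\le1$,*
$$
\sup_{y\in\mathbb R^m}\big|P(\Xi Z\le y)-P(\Xi Z'\le y)\big|
\le \pi(b)+2\eta+\frac{4\eta\log(e/\eta)}{\sqrt b}+c\Big(\frac A{\eta^2}+\sum_{\nu\in\mathcal N}\frac{B_\nu}{\eta^{k+l+1}}\Big).\tag{1}
$$
*In particular, let everything except $\bar q$ depend on $n$, and suppose that*
$$
A\to0,\qquad B_\nu\to0\ \text{ for each }\nu\in\mathcal N,\qquad \lim_{b\downarrow0}\limsup_{n\to\infty}\pi(b)=0.\tag{2}
$$
*Then the left side of (1) tends to $0$.*

The second assertion follows from (1) by letting $n\to\infty$, then $\eta\to0$, then $b\to0$. It is the main theorem of Koike [10, Theorem 3.1].

To compare notation, Koike's indices $\nu_{a1},\dots,\nu_{a4}$ count the factors $D^aM$, $D^aC$, $D^aW$, $D^aX$ of a monomial. Thus
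$$
\mathcal N=\overline{\mathcal N}{}^*_4(\bar q),\qquad k=|\nu|_*,\qquad l=|\nu_{\cdot4}|,\qquad k+l=|\nu|_{**},\qquad R_\nu=\max_j\|\Delta_{n,j}(\nu)\|_{\ell_\infty},
$$
and (2) consists of exactly the three convergence hypotheses of that theorem.

## 2. Previous work and what is new

In fixed dimension, mixed-normal limit theorems for multiple Skorohod integrals are due to Nourdin and Nualart [13] and Harnett and Nualart [8]. Nourdin, Nualart and Peccati [14] obtained rates by Slepian interpolation when the limit has conditionally independent coordinates.

Koike [10] allowed a general random covariance, random polytopes and growing dimension. To do so, Koike replaced Slepian interpolation by the frequency-domain interpolation of Nualart and Yoshida [16] and combined it with the method of Chernozhukov, Chetverikov and Kato [3, 4]. I know of no other proof of the theorem. The recent sharp bounds over rectangles [1, 6, 11] concern independent sums and deterministic covariances, and do not cover it.

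What is new here is the proof; no better rate is claimed. We keep the outline of [3, 4]: smooth, interpolate, and use anti-concentration. Each of the three steps becomes a short direct argument.

| Step | In [10] (arXiv numbering) | Here |
|---|---|---|
| Derivatives of the test function | Reduction to identical rows in dimension $md$ (Lemma A.1); a combinatorial Leibniz expansion (Lemma A.7 and the main proof); bounds of all orders imported from Deng and Zhang [7] (Lemma A.8) | One binomial series (Lemma 1) |
| Interpolation | An explicit Faà di Bruno formula, characteristic functions, approximation of test functions, and Fourier inversion (Lemmas A.3–A.6) | One first-order identity, iterated (Lemma 2) |
| Anti-concentration | Imported from [5], where it is proved by surface integrals over facets | Proved by translating sets (Lemma 3) |

The main new ingredient is Lemma 1. It uses a small negative power of a sum of exponentials, and treats derivatives in the point and in the polytope together. Lemma 2 shows that Slepian interpolation suffices for general $C$, provided that one differentiates with respect to $C$ and never $C^{1/2}$.

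Several underlying ideas are borrowed.

- The test function is an exponential of the smooth maximum used in [2, 3], and we estimate it by Cauchy's method of majorants.
- Lemma 2 follows the one-dimensional argument of [14, Proposition 3.1] and uses the Gaussian identity of Plackett and Price [17, 18].
- Lemma 3 is Nazarov's inequality [12, 9, 5]. Its proof is a finite version of Nazarov's idea of pushing facets outward along their normals.

## 3. The test function

Let $\beta\ge1$, $0<\gamma\le1$ and $y\in\mathbb R^m$. For $w\in\mathbb R^m$, $z\in\mathbb R^d$ and $x\in\mathbb R^{m\times d}$, define
$$
f(w)=\Big(1+\sum_{r=1}^m e^{\beta w^r}\Big)^{-\gamma},\qquad h(z,x)=f\big((\Upsilon\circ x)z-y\big).
$$
Write $\partial_z^k\partial_x^lh$ for the array of all partial derivatives of order $k$ in $z$ and order $l$ in $x$, indexed by ordered tuples of coordinates.

**Lemma 1.** *Let $\kappa=6\beta U$. For all $k,l\ge0$ with $k+l\ge1$,*
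$$
\|\partial_z^k\partial_x^lh(z,x)\|_1\le k!\,l!\;\gamma\,\kappa^{k+l}\,(1\vee\|x\|)^k\,(1\vee\|z\|)^l .
$$
*If $l=0$, then $1\vee\|x\|$ may be replaced by $\|x\|$.*

*Proof.* Fix $(z,x)$. Let $w=(\Upsilon\circ x)z-y$ and $p_r=e^{\beta w^r}/(1+\sum_{r'}e^{\beta w^{r'}})$, so that $\sum_rp_r\le1$. From the definition of $h$,
$$
h(z+s,x+t)=h(z,x)\,(1+Q)^{-\gamma},
$$
where
$$
Q=\sum_rp_r\big(e^{Q_r}-1\big),\qquad Q_r=\beta\sum_i\Upsilon^{ri}\big(x^{ri}s^i+z^it^{ri}+s^it^{ri}\big).
$$

Put $\rho=1/(\kappa(1\vee\|x\|))$ and $\sigma=1/(\kappa(1\vee\|z\|))$. For a power series $\phi$ in $(s,t)$, let $N(\phi)$ be the number obtained by replacing every coefficient by its absolute value, every $s^i$ by $\rho$, and every $t^{ri}$ by $\sigma$. Then $N$ is countably subadditive and submultiplicative. Since $\beta U\ge1$,
$$
N(Q_r)\le\beta U\big(\|x\|\rho+\|z\|\sigma+\rho\sigma\big)\le\tfrac16+\tfrac16+\tfrac1{36}<\log\tfrac32 .
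$$
Hence $N(Q)\le\max_r(e^{N(Q_r)}-1)\le\frac12$.

For $j\ge1$ we have $\big|\binom{-\gamma}{j}\big|=\gamma(\gamma+1)\cdots(\gamma+j-1)/j!\le\gamma$. As $0<h\le1$, the increment $\phi(s,t)=h(z+s,x+t)-h(z,x)$ therefore satisfies
$$
N(\phi)\le\sum_{j\ge1}\Big|\binom{-\gamma}{j}\Big|\,2^{-j}\le\gamma.\tag{3}
$$
By Taylor's formula, the terms of degree $k$ in $s$ and $l$ in $t$ contribute exactly
$$
\frac{\rho^k\sigma^l}{k!\,l!}\,\|\partial_z^k\partial_x^lh(z,x)\|_1
$$
to $N(\phi)$. This proves the first claim.

For the second, repeat the argument with $t=0$, $\sigma=0$ and $\rho=1/(\kappa\|x\|)$. If $x=0$, then $h(\cdot,x)$ is constant and there is nothing to prove. ∎

## 4. Interpolation

Besides the product rule for $D$, we use two standard facts [15, Chapter 1].

- *Duality.* If $G\in\mathbb D_{q,2}$ and $u\in\operatorname{Dom}\delta^q\subset L^2(\Omega;H^{\otimes q})$, then $E[G\,\delta^q(u)]=E\langle D^qG,u\rangle$.
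- *Chain rule.* Let a random vector $F$ have entries in $\mathbb D_{q,\infty}$ and take values in a closed set $K$. Let $\psi$ be smooth near $K$, with $\psi$ and all its derivatives of polynomial growth on $K$. Then $\psi(F)\in\mathbb D_{q,\infty}$ and $D\psi(F)=\nabla\psi(F)\cdot DF$.

This form of the chain rule follows from the one for compactly supported $\psi$ by smooth cutoff and the closedness of the derivative.

Call a smooth function $g(z,x)$ *tame* if it and all its derivatives have polynomial growth. By Lemma 1, our test function is tame. The path
$$
V_\theta=W+\theta M+\sqrt{1-\theta^2}\,C^{1/2}\zeta,\qquad0\le\theta\le1,
$$
joins $V_0=Z'$ to $V_1=Z$.

**Lemma 2.** *For every tame $h$,*
$$
|Eh(Z,X)-Eh(Z',X)|\le\int_0^1E\Big[\|\Delta\|\,\|\partial_z^2h(V_\theta,X)\|_1+c\sum_{\nu\in\mathcal N}R_\nu\,\|\partial_z^{k+1}\partial_x^lh(V_\theta,X)\|_1\Big]d\theta .
$$

*Proof.* We may assume $C\succeq\varepsilon I$ for some $\varepsilon>0$. Indeed, replacing $C$ by $C+\varepsilon I$ leaves each $R_\nu$ unchanged, and both sides converge as $\varepsilon\downarrow0$ by dominated convergence. Domination holds because $u^j\in L^2$ and all other factors are bounded by variables having all moments.

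*A first-order identity.* For tame $g$ and positive definite $S$, let
$$
\Psi_g(z,S,x)=E\,g(z+S^{1/2}\zeta,x).
$$
This is smooth, being an integral against a Gaussian density, and
$$
d\Psi_g=\Psi_{\partial_zg}\cdot dz+\tfrac12\Psi_{\partial_z^2g}\cdot dS+\Psi_{\partial_xg}\cdot dx.\tag{4}
$$
To check the middle term, take $J\succeq0$. Adding independent Gaussian vectors and using Taylor's formula gives, as $s\downarrow0$,
$$
\Psi_g(z,S+sJ,x)=E\,\Psi_g(z+\sqrt s\,J^{1/2}\zeta,S,x)=\Psi_g+\tfrac s2\,\Psi_{\partial_z^2g}\cdot J+o(s).
$$
Such $J$ span the symmetric matrices, so (4) holds. It also shows that all derivatives of $\Psi_g$ have polynomial growth.

For $\theta<1$, write
$$
[g]=E[g(V_\theta,X)\mid\mathcal F]=\Psi_g\big(W+\theta M,\,(1-\theta^2)C,\,X\big).
$$
By (4) and the ordinary chain rule,
$$
\frac d{d\theta}[h]=[\partial_zh]\cdot M-\theta\,[\partial_z^2h]\cdot C.\tag{5}
$$
By (4) and the Malliavin chain rule on the closed set $\{S\succeq(1-\theta^2)\varepsilon I\}$, we have $[g]\in\mathbb D_{\bar q,\infty}$ and
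$$
D[g]=\sum_{F\in\{M,C,W,X\}}[\nabla_Fg]\cdot DF,\tag{6}
$$
where
$$
\nabla_M=\theta\,\partial_z,\qquad\nabla_C=\tfrac{1-\theta^2}2\,\partial_z^2,\qquad\nabla_W=\partial_z,\qquad\nabla_X=\partial_x .
$$

*Iteration.* For $\nu=D^{a_1}F_1\otimes\cdots\otimes D^{a_p}F_p$, put $\nabla_\nu=\nabla_{F_1}\otimes\cdots\otimes\nabla_{F_p}$. Up to the order of its indices, this array is $\partial_z^k\partial_x^l$ times a number in $[0,1]$.

Apply $D$ to $[\nabla_\nu g]\cdot\nu$. By the product rule and (6), the result is a sum of $p+4$ terms of the same form: either one $a_i$ is raised by one, or one new factor $DF$ is appended. Tensor slots may be permuted, which does not affect pairing with a symmetric tensor $u$. By induction, for $q\le\bar q$,
$$
\langle D^q[g],u\rangle=\sum_{\nu\text{ of order }q}c_\nu\,[\nabla_\nu g]\cdot\langle\nu,u\rangle,\qquad0\le c_\nu\le c.\tag{7}
$$
The monomial $D^qM$ has coefficient $1$, since it arises only by starting from $DM$ and raising the order at every step.

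*Cancellation.* By duality,
$$
E\big([\partial_{z^j}h]\,M^j\big)=E\langle D^{q_j}[\partial_{z^j}h],u^j\rangle .
$$
Expand the right side by (7) and sum over $j$. The monomials $D^{q_j}M$ combine with the last term of (5) to give $\Delta$, so
$$
E\,\frac d{d\theta}[h]=\theta\,E\big([\partial_z^2h]\cdot\Delta\big)+\sum_{\nu\in\mathcal N}c_\nu\sum_{j:\ q_j=\operatorname{order}(\nu)}E\big([\nabla_\nu\partial_{z^j}h]\cdot\langle\nu,u^j\rangle\big).
$$
Now use $|T\cdot T'|\le\|T\|_1\|T'\|$ and integrate over $\theta$. This is legitimate because $[h]$ extends continuously to $\theta=1$ with value $h(Z,X)$, and (5) is bounded by an integrable variable uniformly in $\theta$. ∎

## 5. Anti-concentration

**Lemma 3 (Nazarov's inequality).** *Let $G$ be a Gaussian vector in $\mathbb R^m$, with any mean, whose coordinates have variance at least $b>0$. For all $y\in\mathbb R^m$ and $\tau>0$,*
$$
P(G\le y+\tau)-P(G\le y)\le2\tau\sqrt{L/b}.
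$$

*Proof.* Standardize the coordinates. This changes $y$ and turns $\tau$ into shifts of size at most $\tau/\sqrt b$. So we may assume that $b=1$ and $G^r=v_r\cdot\xi$, where the $v_r$ are unit vectors and $\xi$ is standard Gaussian.

Let $T(x)=\max_r(v_r\cdot x-y^r)$. Partition $\{T>0\}$ into sets $K_r$ according to the least index $r$ attaining the maximum. Moving $x\in K_r$ to $x+\tau v_r$ raises the $r$th term by $\tau$ and every other term by at most $\tau$. So $T$ increases by $\tau$, and $r$ is still the least maximizing index. Thus the sets $K_r+\tau v_r$ are disjoint subsets of $\{T>\tau\}$.

Shifting the Gaussian density and using $e^{-a}\ge1-a$, we get
$$
P(T(\xi)>\tau)\ge\sum_rE\big[1_{K_r}(\xi)\,e^{-\tau G^r-\tau^2/2}\big]\ge P(T(\xi)>0)-\tau\mu-\tau^2/2,
$$
where $\mu=E\max(0,G^1,\dots,G^m)$. Jensen's inequality gives
$$
e^{\lambda\mu}\le(m+1)e^{\lambda^2/2}\le e^{2L+\lambda^2/2}\qquad(\lambda>0),
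$$
and $\lambda=2\sqrt L$ yields $\mu\le2\sqrt L$. Hence, for every $y$,
$$
P(G\le y+\tau)-P(G\le y)\le2\tau\sqrt L+\tau^2/2 .
$$
Apply this to $j$ consecutive steps of length $\tau/j$, add, and let $j\to\infty$. ∎

## 6. Proof of the theorem

Choose
$$
\gamma=\frac1L,\qquad\beta=\frac{L^{3/2}}\eta,\qquad\tau=\frac{\eta\log(e/\eta)}{\sqrt L},
$$
so that $e^{-\beta\tau}=\eta^L/m$.

*Smoothing.* If $w\le-\tau$, then $\sum_re^{\beta w^r}\le\eta^L\le\eta$, so $f(w)\ge1-\eta$. If some $w^r>\tau$, then $f(w)\le e^{-\gamma\beta\tau}\le\eta$. Therefore
$$
1_{\{w\le-\tau\}}-\eta\le f(w)\le1_{\{w\le\tau\}}+\eta.\tag{8}
$$
Let $\mathcal E=\sup_y|Ef(\Xi Z-y)-Ef(\Xi Z'-y)|$. Applying (8) to $f(\,\cdot-y-\tau)$ and to $f(\,\cdot-y+\tau)$ gives
$$
P(\Xi Z'\le y-2\tau)-2\eta-\mathcal E\le P(\Xi Z\le y)\le P(\Xi Z'\le y+2\tau)+2\eta+\mathcal E .
$$
Given $\mathcal F$, the vector $\Xi Z'$ is Gaussian with covariance $\Xi C\Xi^\top$. Apply Lemma 3 conditionally, on the event that all its variances are at least $b$. This gives
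$$
|P(\Xi Z\le y)-P(\Xi Z'\le y)|\le\pi(b)+2\eta+\frac{4\eta\log(e/\eta)}{\sqrt b}+\mathcal E.\tag{9}
$$

*Bounding $\mathcal E$.* With $\theta'=\sqrt{1-\theta^2}$, we have $V_\theta=\theta Z+\theta'Z'+(1-\theta-\theta')W$. Hence $\|V_\theta\|\le\|Z\|+\|Z'\|+\|W\|$. Since $W=E[Z'\mid\mathcal F]$, Jensen's inequality gives, for $0\le l\le\bar q$,
$$
E\big[(1\vee\|V_\theta\|)^l\,\big|\,\mathcal F\big]\le c\,E\big[1+\|Z\|^l+\|Z'\|^l\,\big|\,\mathcal F\big].\tag{10}
$$
Insert Lemma 1 into Lemma 2, using the last sentence of Lemma 1 for the term containing $\Delta$. The deterministic factors are
$$
\gamma\kappa^2=(6U/\eta)^2L^2,\qquad\gamma\kappa^{k+l+1}=(6U/\eta)^{k+l+1}L^{\frac32(k+l)+\frac12}.
$$
As $X$ and $R_\nu$ are $\mathcal F$-measurable, (10) yields
$$
\mathcal E\le c\Big(\frac A{\eta^2}+\sum_{\nu\in\mathcal N}\frac{B_\nu}{\eta^{k+l+1}}\Big).
$$
Together with (9), this is (1). ∎

## 7. Two remarks

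Neither remark is needed for the theorem.

**The logarithm in (1) can be removed.** Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$, and take $\tau=2\eta/\sqrt L$. Then $f(w)\ge1-1/m$ if $w\le-\tau$, and $f(w)\le e^{-2}$ if some $w^r>\tau$. So $\chi(f)$ satisfies (8) without the terms $\pm\eta$.

Up to degree $p$, the Taylor series of $\chi(h)$ at $(z,x)$ agrees with $\sum_{j\le p}\chi^{(j)}(h(z,x))\,\phi^j/j!$. By (3), Lemma 1 therefore holds for $\chi(h)$, up to a constant depending on $k+l$. The same proof gives (1) with its second and third terms replaced by $8\eta/\sqrt b$. This matches the order of the bound implicit in Koike's proof.

**The interpolation path.** Lemma A.6 of the arXiv version of [10] is stated along $\theta Z+\sqrt{1-\theta^2}\,Z'$, whereas the characteristic function used to prove it is that of $(V_\theta,X)$. The two paths differ when $W\ne0$. Estimate (10) shows that the discrepancy is harmless.
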